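\documentclass[12pt]{scrartcl}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\overline{\mathcal{O}}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\vol}{\mathrm{vol}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Relatively convex cocompact subgroups of $\Out(\F)$ and their extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finitely generated group of outer automorphisms which quasi-isometrically embeds in a relative free factor graph gives a (strongly) relatively hyperbolic extension. We also determine the peripheral subgroups and the Bowditch boundary. The group need not be free, and it may mix geometric and nongeometric elements. The result holds for free groups and, more generally, for finitely generated torsion-free free products. It generalizes theorems of Ghosh and of Dowdall--Taylor, and answers a question of Ghosh.
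\end{abstract}

\section{Introduction}

Consider a free group $\F$ of finite rank at least $3$. A subgroup $Q<\Out(\F)$ has a preimage $\Gamma<\Aut(\F)$, which is an extension
$$1\to \F\to\Gamma\to Q\to 1.$$
One would like to read the geometry of $\Gamma$ from the dynamics of $Q$. Ghosh \cite{Gh18} did this for $Q=\langle\phi^m,\psi^n\rangle$, where $m,n$ are large and $\phi,\psi$ are independent and fully irreducible relative to a free factor system $\cF$ of co-edge number at least $2$. He showed that if both are nongeometric above $\cF$, then $\Gamma$ is hyperbolic relative to the normalizers of the components of $\cF$. He obtained a similar result when both are geometric and fix the same boundary class. He asked whether relative hyperbolicity holds for the mixed groups of \cite[Corollary 6.1]{Gh13}, for instance when $\phi$ and $\psi$ are geometric with different boundary classes.

We show that only one feature of these groups matters, namely that their orbits in the relative free factor graph are undistorted. Freeness of the fiber is also unnecessary, so we work with
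$$G=A_1\ast\dots\ast A_k\ast \F_r,\qquad \cF=\{[A_1],\dots,[A_k]\},\qquad k+r\geq 3,$$
where the $A_i$ are nontrivial, finitely generated and torsion-free, $\F_r$ is free of rank $r$, and $k=0$ is allowed. For $G=\F$, the inequality $k+r\ge3$ is the co-edge condition above. An element is \emph{peripheral} if it is conjugate into some $A_i$. The group $\Out(G,\cF)$ of outer automorphisms preserving each $[A_i]$ acts on the relative free factor graph $\FF$. We call $Q<\Out(G,\cF)$ \emph{convex cocompact relative to $\cF$} if it is finitely generated and its orbit map to $\FF$ is a quasi-isometric embedding.

\begin{thma}
Let $Q<\Out(G,\cF)$ be convex cocompact relative to $\cF$, and let $\Gamma<\Aut(G)$ be its preimage.
\begin{enumerate}
\item Up to conjugacy in $\Gamma$, there are only finitely many nonperipheral maximal cyclic subgroups $\langle\sigma_1\rangle,\dots,\langle\sigma_s\rangle$ of $G$ whose $G$-conjugacy class has infinite stabilizer in $Q$. These stabilizers $Q_1,\dots,Q_s$ are quasiconvex in $Q$.
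\item $\Gamma$ is strongly hyperbolic relative to the normalizers
$$N_\Gamma(A_1),\dots,N_\Gamma(A_k),\quad N_\Gamma(\langle\sigma_1\rangle),\dots,N_\Gamma(\langle\sigma_s\rangle).$$
\item The Bowditch boundary is the quotient of $\partial(G,\cF)$ by the equivalence relation generated by the dual laminations of the arational trees representing points of $\partial Q\subset\partial\FF$.
\end{enumerate}
\end{thma}

Here $N_\Gamma(A_i)/A_i\cong Q$ and $N_\Gamma(\langle\sigma_j\rangle)/\langle\sigma_j\rangle\cong Q_j$. The subgroups $Q_j$ may have infinite index, so $Q$ need not preserve any finite set of conjugacy classes containing the $[\sigma_j]$. For this reason the theorem is new even when $G=\F$ and $\cF=\emptyset$.

\textbf{Idea of proof:} The combination theorem of Mj--Reeves \cite{MR}, on which \cite{Gh18} relies, needs a $Q$-invariant peripheral structure on the fiber. We construct the boundary directly instead. The duality theory of Guirardel--Horbez shows that laminations belonging to distinct points of $\partial Q$ meet only along boundary curves of surfaces. Collapsing all of them therefore gives a compact metrizable space $M$, and $\Gamma$ acts on $M$ as a convergence group (Proposition \ref{conv}). By a theorem of Gerasimov it remains to prove that $\Gamma$ is cocompact on pairs of points of $M$. The main step is a descent argument (Proposition \ref{descent}). It starts from a segment which is long in every limit tree of $Q$. It then moves and trims the segment until it also has bounded length in two well separated limit trees.

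For free groups generated by large powers, the peripheral subgroups can be listed explicitly.

\begin{thmb}
Let $\phi_1,\dots,\phi_l\in\Out(G,\cF)$ be fully irreducible relative to $\cF$, with pairwise disjoint fixed point sets in $\partial\FF$. Let $\langle\sigma_1\rangle,\dots,\langle\sigma_s\rangle$ represent the conjugacy classes of nonperipheral maximal cyclic subgroups that are preserved by at least one $\phi_i$. Then $s\leq l$. For all sufficiently large $m_1,\dots,m_l$, the group $Q=\langle\phi_1^{m_1},\dots,\phi_l^{m_l}\rangle$ is free of rank $l$, and $\Gamma$ is strongly hyperbolic relative to the subgroups $A_i\rtimes Q$ and $\langle\sigma_j\rangle\rtimes Q_j$, where
$$Q_j=\langle\,\phi_i^{m_i} : \phi_i\text{ preserves }[\langle\sigma_j\rangle]\,\rangle .$$
Each semidirect product is formed with a lift that preserves its first factor.
\end{thmb}

Independence in the sense of \cite{Gh18} implies the hypothesis of Theorem B (Remark \ref{indep}). So Theorem B contains both of the results of Ghosh quoted above, and it answers his question affirmatively.

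Several earlier results are close to ours. For $G=\F$ and $\cF=\emptyset$, the case $s=0$ of Theorem A(2) is the theorem of Dowdall--Taylor \cite{DT}, which extends the examples of Bestvina--Feighn--Handel \cite{BFH}. In that case (3) is due to Dowdall--Kapovich--Taylor \cite{DKT}, building on Mitra \cite{Mi}. We use none of these results. Cyclic groups $Q$ were treated by Ghosh \cite{Gh18,Gh23} and Dahmani--Li \cite{DL}. Ghosh--G\"ultepe \cite{GG1} characterized when large powers of exponentially growing automorphisms of $\F$ give a \emph{cusp-preserving} relatively hyperbolic extension, that is, one whose peripheral subgroups are the normalizers of a $Q$-invariant subgroup system. Their generators need not be relatively fully irreducible, so their theorem is not a special case of ours. However, their sufficient condition concerns only free groups generated by large powers, and they show in \cite{GG2} that mixed groups as above have no cusp-preserving structure. The plan of collapsing laminations and then checking the convergence axioms has a precedent in Fenley's work on pseudo-Anosov flows \cite{Fe}; see also \cite{MSS}.

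\section{Preliminaries}

\subsection{Free factor systems and trees}

A \emph{Grushko tree} is a minimal simplicial metric $G$-tree with trivial edge stabilizers, whose nontrivial vertex stabilizers are the conjugates of the $A_i$. Let $\cO$ be the closure of the space of Grushko trees. It is projectively compact, and a nontrivial peripheral element fixes exactly one point in each $T\in\cO$ \cite{Ho1}. We write $\|g\|_T$ for translation length. Automorphisms act so that $\|\Phi(g)\|_{\Phi T}=\|g\|_T$. A nonperipheral element is \emph{simple} if it lies in a proper free factor relative to $\cF$.

Maps $h:S\to T$ from a Grushko tree to a tree of $\cO$ are always equivariant and linear on edges. Let $\vol(h)$ be the sum of the lengths of the images of one edge from each orbit.

\textbf{Notations:}
\begin{itemize}
\item $R$ is the Grushko tree with edges of length $1$ whose quotient has a central vertex with trivial group, $r$ loops, and $k$ edges ending at the vertex groups $A_i$. A \emph{segment} is a finite geodesic edge path in $R$.
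\item $X$ consists of a basis of $\F_r$ and one nontrivial element of each $A_i$. Put $W=X\cup\{xy: x\neq y\in X\}$. Since $k+r\geq3$, each element of $W$ is peripheral or simple.
\item $\lambda(T)=\max_{g\in W}\|g\|_T$, and $b=2(k+r)$.
\end{itemize}
The axes or fixed sets in $T$ of any two elements of $X$ are at distance at most $\lambda(T)/2$. By Helly's theorem, some point is moved at most $2\lambda(T)$ by every element of $X$. Sending a lift of the central vertex to this point gives
$$f_T:R\to T\qquad\text{with}\qquad \vol(f_T)\leq b\,\lambda(T).$$
In particular $\lambda(T)>0$. We call $T$ \emph{normalized} if $\lambda(T)=1$. The normalized trees form a compact metrizable space, on which automorphisms act by $\Phi\ast T=\Phi T/\lambda(\Phi T)$.

\subsection{Arational trees and the free factor graph}

The vertices of $\FF$ are the free splittings of $G$ relative to $\cF$. Two are adjacent if they are compatible or have a common nonperipheral elliptic element. This graph is hyperbolic \cite{BF,HM,GH2}, and its loxodromic elements are the outer automorphisms that are fully irreducible relative to $\cF$ \cite{GH2}. Each Grushko tree defines a vertex of $\FF$.

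A tree in $\cO$ which is not a Grushko tree is \emph{arational} if every proper relative free factor acts on its minimal subtree simplicially and with peripheral point stabilizers. Arational trees have dense orbits and trivial arc stabilizers, and simple elements are hyperbolic in them. Two arational trees are \emph{equivalent} if there is an equivariant alignment-preserving bijection between them. The next result extends work of Bestvina--Reynolds \cite{BR} and Hamenst\"adt \cite{Ha}.

\begin{fact}[{\cite[Theorem 3]{GH2}}]\label{bdry}
There is an equivariant continuous map $T\mapsto z(T)$ from the arational trees onto $\partial\FF$, whose fibers are the equivalence classes. Suppose Grushko trees $T_n$ converge to $T\in\cO$. If $T$ is arational, their images in $\FF$ converge to $z(T)$. Otherwise their images have no accumulation point in $\partial\FF$.
\end{fact}

We say that $T$ \emph{lies over} $z(T)$. Approximating arational trees by Grushko trees and using a diagonal argument, we obtain:
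\begin{itemize}
\item[$(\ast)$] If $T_n$ are normalized Grushko or arational trees whose images in $\FF\cup\partial\FF$ converge to $z\in\partial\FF$, then every accumulation point of $(T_n)$ is an arational tree over $z$.
\end{itemize}

\begin{fact}[{\cite{Re}, \cite[Section 4]{Ho3}}]\label{surface}
An arational tree $T$ either has only peripheral point stabilizers, or is a \emph{surface tree} in the following sense. There is a compact connected hyperbolic surface $\Sigma$ with boundary curves $c_0,\dots,c_t$. The group $G$ splits as a graph of groups with vertex groups $\pi_1\Sigma,A_1,\dots,A_k$, in which each of $\langle c_1\rangle,\dots,\langle c_t\rangle$ is the group of an edge joining $\pi_1\Sigma$ to some $A_i$. The tree $T$ is obtained by gluing, according to this splitting, copies of the tree $Y$ dual to a minimal filling measured lamination $\Lambda$ in the interior of $\Sigma$. The gluing points are the fixed points of the conjugates of $c_1,\dots,c_t$. The nontrivial point stabilizers of $T$ are the conjugates of the $A_i$ and of $\langle c_0\rangle$.
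\end{fact}

In particular, at most one conjugacy class of nonperipheral maximal cyclic subgroups is elliptic in a given arational tree.

\begin{fact}\label{bbt}
\begin{enumerate}
\item For any map $h:S\to T$ and $x,y\in S$, the set $h([x,y])$ lies within $\vol(h)$ of $[hx,hy]$.
\item If $T$ is arational and $\epsilon>0$, there are a Grushko tree $S$ and a map $h:S\to T$ with $\vol(h)<\epsilon$.
\end{enumerate}
\end{fact}

Item (1) is bounded backtracking \cite[Proposition 3.12]{Ho2}. For (2), by \cite[Theorem 5.3]{Ho1} the tree $T$ is a limit of Grushko trees with $1$-Lipschitz maps to $T$. Their covolumes tend to $0$, since edges of definite length would subconverge to an arc of $T$ with no interior branch point.

\subsection{The boundary and dual laminations}

The boundary $B=\partial(G,\cF)$ consists of the ends of $R$ and its vertices of infinite valence. An oriented edge $e$ divides $B$ into the set $B^-(e)$ of points behind $e$ and the set $B^+(e)$ of points in front of $e$. These sets generate a compact metrizable topology. Thus, if $\xi_n\to\xi$ and $\eta_n\to\eta\neq\xi$, every segment of the geodesic $[\xi,\eta]$ lies in $[\xi_n,\eta_n]$ for large $n$. Any other Grushko tree has canonically the same boundary, and the automorphisms preserving $\cF$ act on $B$ by homeomorphisms \cite[Section 2]{GH1}. We write $g^{\pm\infty}$ for the ends of the axis of a nonperipheral element $g$.

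For an arational tree $T$, let $\overline T$ be its metric completion and let $\widehat T=\overline T\cup\partial_\infty T$. We give $\widehat T$ the observers' topology, which is generated by open half-trees and is compact and Hausdorff. A pair of distinct points of $B$ is \emph{simple} if it is a limit of pairs $(g_n^{-\infty},g_n^{+\infty})$ with $g_n$ simple. The following results of Guirardel--Horbez extend \cite{LL,CHL,BR,Ha}.

\begin{fact}[{\cite[Sections 6 and 13]{GH1}}]\label{dual}
Let $T$ be arational.
\begin{enumerate}
\item There is an equivariant continuous surjection $\theta_T:B\to\widehat T$ which continuously extends every map from a Grushko tree to $T$. The \emph{leaves} of the dual lamination $L(T)$ are the pairs $\xi\neq\eta$ with $\theta_T\xi=\theta_T\eta$. The lamination $L(T)$ depends only on $z(T)$.
\item Let $T'$ be arational with $z(T')\neq z(T)$. Then $L(T)$ and $L(T')$ have no simple leaf in common. If $T$ is not a surface tree, they have no leaf in common.
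\end{enumerate}
\end{fact}

\textbf{Notations:}
\begin{itemize}
\item $\xi\sim_z\eta$ means that $\theta_T\xi=\theta_T\eta$ for $T$ over $z$.
\item $D_T(\xi,\eta)\in[0,\infty]$ is the distance between $\theta_T\xi$ and $\theta_T\eta$, taken to be $0$ when they coincide. We have $D_{\Phi T}(\Phi\xi,\Phi\eta)=D_T(\xi,\eta)$.
\item A point $\xi\in B$ is \emph{$T$-bounded} if $\theta_T\xi\in\overline T$.
\end{itemize}
Let $h:S\to T$ be a map and $\xi\neq\eta$. Passing to the limit in Fact \ref{bbt}(1) shows that
\begin{equation}\label{near}
h([\xi,\eta]_S)\ \text{ lies within }\vol(h)\text{ of }\ [\theta_T\xi,\theta_T\eta].
\end{equation}
The same holds for a Grushko tree $T$, with $[\xi,\eta]_T$ on the right. Distance is lower semicontinuous in the observers' topology, so
\begin{equation}\label{liminf}
D_T(\xi,\eta)\leq\liminf d(hx,hy)\qquad\text{as } x\to\xi,\ y\to\eta\text{ along }[\xi,\eta]_S .
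\end{equation}
By \eqref{near}, the endpoints of a leaf of $L(T)$ are $T$-bounded. An end is $T$-bounded exactly when $h$ is bounded on a ray to it. A nonperipheral $g$ is elliptic in $T$ exactly when its axis is a leaf of $L(T)$; otherwise $g^{\pm\infty}$ are not $T$-bounded.

\subsection{Convergence groups}

An action on a compact metrizable space is a \emph{convergence action} if every sequence of distinct elements has a subsequence that converges to a constant (the attracting point), locally uniformly away from one point (the repelling point). An element of infinite order is \emph{parabolic} if it has one fixed point and \emph{loxodromic} if it has two. A point is \emph{parabolic} if its stabilizer is infinite and contains no loxodromic element.

We use the following standard facts \cite{Tu,Bo99}. The fixed point of a parabolic element is a parabolic point. If $\mu$ is a parabolic point, then every sequence of distinct elements of its stabilizer has $\mu$ as both attracting and repelling point. So the stabilizer acts properly discontinuously on the complement of $\mu$. If this action is cocompact, $\mu$ is \emph{bounded parabolic}.

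The space $B$ is the Bowditch boundary of $(G,\cF)$ \cite{Bo12}. In particular $G$ acts on $B$ as a minimal convergence group, and the vertices in $B$ are bounded parabolic.

\begin{fact}[Gerasimov \cite{Ge}, Yaman \cite{Ya}]\label{ger}
Suppose a finitely generated group has a convergence action on a perfect compact metrizable space $M$, and is cocompact on the pairs of distinct points of $M$. Then it is strongly hyperbolic relative to the stabilizers of representatives of the finitely many orbits of parabolic points, and $M$ is its Bowditch boundary.
\end{fact}

\section{Relatively convex cocompact subgroups}

\subsection{Lengths in arational trees}

Suppose $T_n\to T$ in $\cO$ with $T$ arational, and let $\epsilon>0$. Take $h:S\to T$ from Fact \ref{bbt}(2). Define $h_n:S\to T_n$ by approximating the images of orbit representatives of the vertices with trivial stabilizer. Any other vertex must go to the fixed point of a nontrivial peripheral element $a$, which is the midpoint of $[y,ay]$ for every $y$. Hence
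\begin{equation}\label{approx}
d(h_nx,h_ny)\to d(hx,hy)\ \text{ for all vertices }x,y,\qquad \vol(h_n)<\epsilon\ \text{ for large }n.
\end{equation}
Our first lemma is a quantitative form of a closedness property proved in \cite[Section 4]{GH1}.

\begin{lemma}\label{lsc}
Let $T_n\to T$ with $T$ arational, and let $\xi_n\to\xi$ and $\eta_n\to\eta$ in $B$.
\begin{enumerate}
\item If the $T_n$ are arational, then $D_T(\xi,\eta)\leq\liminf D_{T_n}(\xi_n,\eta_n)$.
\item If the $T_n$ are Grushko trees and $(\xi_n,\eta_n)=(g_n^{-\infty},g_n^{+\infty})$ with $\|g_n\|_{T_n}\to0$, then $D_T(\xi,\eta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $\xi\neq\eta$. Take $S,h,h_n$ as in \eqref{approx}, and vertices $x,y$ in this order on $[\xi,\eta]_S$. For large $n$ they lie on $[\xi_n,\eta_n]_S$.

In case (1), \eqref{near} gives $d(h_nx,h_ny)\leq D_{T_n}(\xi_n,\eta_n)+2\epsilon$. In case (2), let $j$ be the number of edges of $[x,y]$, so that $y\in[x,g_n^jx]$. The point $h_nx$ is within $\epsilon$ of the axis of $g_n$ in $T_n$, so $d(h_nx,h_ny)\leq j\|g_n\|_{T_n}+3\epsilon$. In both cases let $n\to\infty$, apply \eqref{liminf}, and let $\epsilon\to0$.
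\end{proof}

\begin{definition}
Let $T$ be arational, and let $I$ be a segment with first edge $e$ and last edge $e'$. Put
$$|I|_T=\min\{D_T(\xi,\eta):\xi\in B^-(e),\ \eta\in B^+(e')\}.$$
The minimum is over all geodesics $[\xi,\eta]$ containing $I$. If $I$ is a vertex, put $|I|_T=0$.
\end{definition}

By Lemma \ref{lsc}(1) and compactness, the minimum is attained and $T\mapsto|I|_T$ is lower semicontinuous. For the same reason $|I|_T$ increases to $D_T(\xi,\eta)$ as $I$ exhausts $[\xi,\eta]$. The number $|I|_T$ is $G$-invariant and monotone in $I$, and it vanishes if $I$ lies in a leaf of $L(T)$.

\begin{lemma}\label{length}
Let $T$ be arational and let $I=[x,y]$ be a segment.
\begin{enumerate}
\item Every edge of $R$ lies in a leaf of $L(T)$.
\item For every map $f:R\to T$ we have $\big||I|_T-d(fx,fy)\big|\leq2\vol(f)$.
\item If $I_1,\dots,I_j\subset I$ have pairwise no common edge, then $\sum_i|I_i|_T\leq|I|_T$.
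\item If $I$ is covered by $j$ consecutive fundamental domains of the axis of $g$, then $|I|_T\leq j\|g\|_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The nonempty closed sets $\theta_TB^-(e)$ and $\theta_TB^+(e)$ cover $\widehat T$. So every arc from one to the other contains a point of both. This proves (1).

The lower bound for $|I|_T$ in (2) follows from \eqref{near}. For the upper bound, take the backward endpoint $\xi$ of a leaf through the first edge of $I$, and the forward endpoint $\eta$ of a leaf through the last edge. By \eqref{near}, $\theta_T\xi$ and $\theta_T\eta$ are within $\vol(f)$ of $fx$ and $fy$ respectively.

For (3) it suffices to treat a concatenation $I=I_1I_2$. Let $(\xi,\eta)$ realize $|I|_T$, and let $e$ be the last edge of $I_1$. The arc $[\theta_T\xi,\theta_T\eta]$ contains a point $\theta_T\zeta^-=\theta_T\zeta^+$ with $\zeta^\pm\in B^\pm(e)$. Then $I_1\subset[\xi,\zeta^+]$ and $I_2\subset[\zeta^-,\eta]$, and $D_T(\xi,\eta)=D_T(\xi,\zeta^+)+D_T(\zeta^-,\eta)$.

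For (4), items (2) and (3) give $n|I|_T\leq nj\|g\|_T+O(1)$ for all $n$.
\end{proof}

By (2), an end is $T$-bounded exactly when $|I|_T$ is bounded over the segments $I$ of a ray to it.

\subsection{Common leaves}

\begin{lemma}\label{common}
Let $T,T'$ be arational with $z(T)\neq z(T')$. Every common leaf of $L(T)$ and $L(T')$ is the axis of a nonperipheral element that is elliptic in both trees.
\end{lemma}

\begin{proof}
Let $(\alpha,\omega)$ be a common leaf. By Fact \ref{dual}(2), $T$ is a surface tree, and we use the notation of Fact \ref{surface}. Suppose first that each of $\alpha,\omega$ is a vertex or an end of the axis of a conjugate of $c_0$. Since $\theta_T\alpha=\theta_T\omega$, the list of point stabilizers forces the leaf to be the axis of one conjugate of $c_0$, and we are done. So assume that $\omega$ is of neither kind. We will find a simple common leaf, contradicting Fact \ref{dual}(2).

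Cut $\Sigma$ along disjoint geodesic arcs with endpoints on $c_0$ into discs and annuli around $c_1,\dots,c_t$. Let $S_0$ be the $\pi_1\Sigma$-tree dual to these arcs. Gluing copies of $S_0$ in place of $Y$ gives a Grushko tree $S$, and a map $h:S\to T$ which sends each copy of $S_0$ to the corresponding copy of $Y$.

Suppose $[\alpha,\omega]_S$ passes from one copy to another at a vertex $v$. Its two halves map into subtrees that meet only at $hv$, so $\theta_T\alpha=\theta_T\omega=hv$. Distinct vertices with nontrivial stabilizer have distinct images, so this happens at most once. After a translation, a ray to $\omega$ therefore lies in $S_0$. It determines a geodesic ray $\gamma$ in $\Sigma$ which crosses the arcs infinitely often. Since $\omega$ is $T$-bounded, $\gamma$ has finite transverse measure.

It follows that no geodesic on which $\gamma$ accumulates crosses $\Lambda$ transversely. The complementary regions of $\Lambda$ are ideal polygons and crowns. So each such geodesic is a boundary curve or has an end asymptotic to a leaf of $\Lambda$. If only boundary curves occurred, $\gamma$ would be asymptotic to one of them. This is excluded for $c_0$ by our assumption on $\omega$, and for the other $c_i$ because $\gamma$ keeps crossing the arcs. Hence $\gamma$ accumulates on a leaf of $\Lambda$. That leaf defines a line $\ell$ in $S_0$ which is a limit of translates of $(\alpha,\omega)$. Thus $\ell\in L(T)\cap L(T')$.

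Finally, a leaf of the minimal lamination $\Lambda$ is a limit of simple closed geodesics in the interior of $\Sigma$. Each of these misses an essential arc with endpoints on $c_0$. It is therefore elliptic in a free splitting of $G$ relative to $\cF$, and represents a simple element. So $\ell$ is simple.
\end{proof}

\begin{lemma}\label{rigid}
Let $T_n\to T$ and $T'_n\to T'$, where all the trees are arational and $z(T)\neq z(T')$.
\begin{enumerate}
\item An end which is $T$-bounded and $T'$-bounded is an end of the axis of a nonperipheral element that is elliptic in $T$ and $T'$.
\item If $g_n$ is nonperipheral and $\|g_n\|_{T_n}+\|g_n\|_{T'_n}\to0$, then $g_n$ is elliptic in $T$ and $T'$ for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{common} and Fact \ref{surface}, the set $\mathcal A$ of common leaves of $L(T)$ and $L(T')$ is empty or is one $G$-orbit of axes. Edge stabilizers of $R$ are trivial, so there is $j\ge 2$ such that distinct axes in $\mathcal A$ share fewer than $j-1$ edges. Hence a ray or line, all of whose segments of length $j$ lie in members of $\mathcal A$, lies in a single member of $\mathcal A$.

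\textit{Claim:} There are $i,n_0$ and $\epsilon>0$ with the following property. If $n\geq n_0$ and $J$ is a segment of length $2i+j$ with $|J|_{T_n}+|J|_{T'_n}<\epsilon$, then the central $j$ edges of $J$ lie in a member of $\mathcal A$.

If not, take counterexamples with $i,n\to\infty$ and $\epsilon\to0$. After translating and passing to a subsequence, their central parts start with the same edge. The pairs realizing $|J|_{T_n}$ and $|J|_{T'_n}$ then subconverge to one and the same pair of distinct points. By Lemma \ref{lsc}(1) this pair is in $\mathcal A$. It is a bi-infinite line, so it contains the central part of $J$ far out in the subsequence. This contradiction proves the claim.

For (1), use the claim with the constant sequences $T$ and $T'$. By Lemma \ref{length}(3), all but finitely many segments of length $2i+j$ in a ray to the given end satisfy its hypothesis. So a subray lies in a member of $\mathcal A$. For (2), Lemma \ref{length}(4) shows that for large $n$ every such segment of the axis of $g_n$ satisfies the hypothesis. So this axis belongs to $\mathcal A$.
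\end{proof}

\subsection{Limit trees and cusps}

\textbf{Standing assumptions:} Until the proof of Theorem A is complete, we assume the following.
\begin{enumerate}
\item $Q$ is infinite and convex cocompact relative to $\cF$. Thus $Q$ is hyperbolic, and $q\mapsto qR$ embeds $\partial Q$ in $\partial\FF$.
\item $|q|$ and $(\cdot\,|\,\cdot)_q$ denote word length and Gromov products in a fixed Cayley graph of $Q$. We omit the base point when it is $1$.
\item $\cT$ is the set of normalized arational trees over points of $\partial Q$. It is compact by $(\ast)$.
\end{enumerate}

If $|q_n|\to\infty$, then
\begin{equation}\label{infty}
\lambda(q_nR)\to\infty .
\end{equation}
Otherwise this integer is constant along a subsequence. By $(\ast)$ we would get an arational tree whose translation lengths lie in a discrete subgroup of $\mathbb R$, which is impossible for a tree with dense orbits.

\begin{lemma}[Scaling]\label{scale}
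For all $\rho,A>0$ there is $m$ such that the following hold whenever $T\in\cT$ and $|q|\geq m$.
\begin{enumerate}
\item If $(q\,|\,z(T))\leq\rho$, then $\lambda(q^{-1}T)\geq A$.
\item If $(1\,|\,z(T))_q\leq\rho$, then $\lambda(q^{-1}T)\leq1/A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (2) is item (1) applied to the element $q^{-1}$ and the tree $q^{-1}\ast T$. Suppose (1) fails. Then there are $T_n\to T$ in $\cT$ and $q_n\to w\in\partial Q$ with $w\neq z(T)$ and $\lambda(q_n^{-1}T_n)\leq A$. We may assume that $q_n\ast R$ converges to a tree $T'$ over $w$.

Apply \eqref{infty} to $q_n^{-1}$ and pass to a subsequence. We get $g\in W$ such that representatives $g_n$ of $q_n[g]$ satisfy $\|g_n\|_R\to\infty$. The $g_n$ are simple, and $\|g_n\|_{T_n}\leq A$. Cut a fundamental domain of the axis of $g_n$ into pieces whose number and lengths both tend to infinity. By Lemma \ref{length}(3) and (4), we can choose one piece $J_n$ with $|J_n|_{T_n}\to0$.

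After conjugating $g_n$ and passing to a subsequence, the $J_n$ have the same middle edge and the axes converge to a simple pair $(\alpha,\omega)$. The pairs realizing $|J_n|_{T_n}$ have the same limit, so $(\alpha,\omega)\in L(T)$ by Lemma \ref{lsc}(1). On the other hand $\|g_n\|_{q_n\ast R}=\|g\|_R/\lambda(q_nR)\to0$, so $(\alpha,\omega)\in L(T')$ by Lemma \ref{lsc}(2). This contradicts Fact \ref{dual}(2).
\end{proof}

Let $c$ be a conjugacy class of nonperipheral maximal cyclic subgroups. Write $Q_c$ for its stabilizer in $Q$, and $Z_c$ for the set of $z\in\partial Q$ such that $c$ is elliptic in the trees over $z$.

\begin{proposition}\label{finite}
The set $Z_c$ is nonempty if and only if $Q_c$ is infinite. In that case $Q_c$ is quasiconvex with limit set $Z_c$. There are finitely many $Q$-orbits of such classes $c$.
\end{proposition}

\begin{proof}
If $q_n\in Q_c$ converge to $z$, then $\|c\|_{q_n\ast R}\to0$ by \eqref{infty}, so $z\in Z_c$. Thus $Z_c$ contains the limit set of $Q_c$.

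Conversely, let $z\in Z_c$. Choose $w\neq z$ in $\partial Q$, trees $T,T'\in\cT$ over $z,w$, and $q_n\to z$ along a geodesic from $w$ to $z$. The class $q_n^{-1}c$ is elliptic in $q_n^{-1}\ast T$. Its length in $q_n^{-1}\ast T'$ is $\|c\|_{T'}/\lambda(q_n^{-1}T')$, which tends to $0$ by Lemma \ref{scale}(1). These two sequences of trees subconverge to trees over distinct points. By Lemma \ref{rigid}(2) and Fact \ref{surface}, infinitely many of the classes $q_n^{-1}c$ coincide. So $Q_c$ is infinite. It then contains an element of infinite order, and $Z_c$ has at least two points.

Let $\mathcal H_c$ be the union of the geodesics joining points of $Z_c$. It is quasiconvex and $Q_c$-invariant. Let $\mathcal C$ be the set of classes $c$ with $1\in\mathcal H_c$. Each of them is elliptic in two trees of $\cT$ whose boundary points have uniformly bounded Gromov product. By compactness, Lemma \ref{rigid}(2) and Fact \ref{surface}, every sequence in $\mathcal C$ has a constant subsequence. So $\mathcal C$ is finite.

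For every vertex $q$ of $\mathcal H_c$ we have $q^{-1}c\in\mathcal C$. This shows that there are finitely many orbits of classes. It also shows that $Q_c$ has finitely many orbits of vertices in $\mathcal H_c$, which gives the remaining assertion.
\end{proof}

\begin{definition}
A \emph{cusp} is a subset $p\subset B$ of one of two kinds: a single vertex of infinite valence, or the pair of ends of the axis of a subgroup in a class $c$ with $Z_c\neq\emptyset$. Let $R_p\subset R$ be that vertex or axis. Let $G_p$ and $\Gamma_p=N_\Gamma(G_p)$ be the stabilizers of $p$ in $G$ and $\Gamma$, and let $Q_p$ be the image of $\Gamma_p$ in $Q$.

Let $\sim$ be the equivalence relation on $B$ generated by the relations $\sim_z$ for $z\in\partial Q$. Write $\pi:B\to M=B/{\sim}$ for the quotient map, and $[p]$ for the class containing the cusp $p$.
\end{definition}

Distinct cusps are disjoint, and there are finitely many $\Gamma$-orbits of cusps. The group $Q_p$ is $Q$ or some $Q_c$, so it is again infinite and convex cocompact relative to $\cF$. The group $G_p$ acts cocompactly on $B\setminus p$, and attracting and repelling points of sequences in $G_p$ lie in $p$. Lemma \ref{rigid}(1) gives:
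\begin{itemize}
\item[$(\ast\ast)$] A point of $B$ that is bounded in trees over two distinct points of $\partial Q$ belongs to a cusp.
\end{itemize}

\begin{lemma}\label{classes}
The class $[p]$ meets no cusp other than $p$, and it is the union over $z\in\partial Q_p$ of the $\sim_z$-classes containing $p$. Every class not of this form is a single point, or is a $\sim_z$-class for a unique $z$. The space $M$ is compact, metrizable and perfect.
\end{lemma}

\begin{proof}
Suppose a $\sim_z$-class with more than one point meets a cusp $p$. Then $z\in\partial Q_p$, the class contains $p$, and its image in a tree over $z$ is the fixed point of $G_p$. By the list of point stabilizers, the class meets no other cusp.

Now consider a chain $\xi_0\sim_{z_1}\xi_1\sim_{z_2}\dots\sim_{z_n}\xi_n$ with $\xi_i\neq\xi_{i+1}$ and $z_i\neq z_{i+1}$. By $(\ast\ast)$ its interior points lie in cusps. By the previous paragraph, the chain meets at most one cusp. This gives the description of the classes, and the uniqueness of $z$ follows from $(\ast\ast)$.

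In particular, $\xi\sim\eta$ if and only if $\xi\sim_z\zeta\sim_w\eta$ for some $\zeta,z,w$. By Lemma \ref{lsc}(1) and compactness of $B$ and $\cT$, the relation $\sim$ is closed. So $M$ is compact and metrizable. For simple $g$ the class of $g^{+\infty}$ is a single point, so $M$ is infinite. Since $G$ acts minimally on it, $M$ is perfect.
\end{proof}

\subsection{Wide segments}

A \emph{track} is either a bi-infinite line in $R$, or the shortest ray from $R_p$ to an end $\xi\notin p$, for a specified cusp $p$. The group $\Gamma$ acts on tracks through its action on ends and cusps. All segments of a line are called \emph{admissible}. For a ray, only the initial segments are admissible.

\begin{lemma}\label{transport}
For each $\Phi\in\Gamma$ there is $C_\Phi$ with the following property. For every admissible segment $I$ of a track $\gamma$, there is an admissible segment $I'$ of $\Phi\gamma$ such that
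$$\left|\,|I'|_{\Phi\ast T}-\frac{|I|_T}{\lambda(\Phi T)}\right|\leq C_\Phi\qquad\text{for all }T\in\cT .$$
\end{lemma}

\begin{proof}
Choose a quasi-isometry $\tau:R\to R$ which sends vertices to vertices and satisfies $\tau(gx)=\Phi(g)\tau(x)$. It induces $\Phi$ on $B$. A quasi-isometry of a tree preserves geodesics and centers of tripods up to a uniformly bounded error. So if $I=[x,y]$, there is an admissible segment $I'=[x',y']$ of $\Phi\gamma$ with $x',y'$ uniformly close to $\tau x,\tau y$.

Put $f=f_{\Phi\ast T}$, so that $\vol(f)\le b$. On vertices, $f\circ\tau$ is an equivariant map $R\to T/\lambda(\Phi T)$ whose volume is bounded in terms of $\Phi$ alone. Apply Lemma \ref{length}(2) to this map and $I$, and to $f$ and $I'$.
\end{proof}

\begin{definition}
A segment $I$ is \emph{$K$-wide} if $|I|_T\geq K$ for every $T\in\cT$. It is \emph{$N$-pinched} if there are $T,T'\in\cT$ such that $|I|_T$, $|I|_{T'}$ and $(z(T)\,|\,z(T'))$ are all at most $N$.
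\end{definition}

\begin{proposition}[Descent]\label{descent}
There are constants $K>6b$ and $N$, depending only on $Q$, with the following property. If some track in a $\Gamma$-orbit has a $K$-wide admissible segment, then some track in that orbit has an admissible segment which is both $K$-wide and $N$-pinched.
\end{proposition}

\begin{proof}
\textbf{Step 1: The constants.} Take $\rho$ large compared with the hyperbolicity constant of $Q$. Then some pair of points of $\partial Q$ has Gromov product at most $\rho$. Moreover the following hold whenever $u,u',z\in\partial Q$ and $q$ lies on a geodesic ray from $1$ to $z$ with $|q|\geq10\rho$.
\begin{enumerate}
\item[(a)] If $(u|z)\geq|q|$, then $(1|u)_q\leq\rho$.
\item[(b)] If $(u|u')\leq\rho$, then $(u|z)\leq2\rho$ or $(u'|z)\leq2\rho$.
\item[(c)] If $(u|z)\leq2\rho$, then $(q|u)\leq3\rho$ and $(u|z)_q\leq\rho$.
\end{enumerate}
Let $m\geq10\rho$ be an integer given by Lemma \ref{scale} for $3\rho$ and $A=4$. Fix a lift to $\Gamma$ of each element of length $m$. Choose $C\ge1$ such that $C_\Phi\leq C$ and $1/C\leq\lambda(\Phi T)\leq C$ for these lifts $\Phi$ and all $T\in\cT$. Put
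$$K=C+7b,\qquad N=m+10\,C(K+5b).$$

\textbf{Step 2: An almost minimal segment.} For a segment $I$ define
$$\kappa(I)=\inf\big\{\max(|I|_T,|I|_{T'}) : T,T'\in\cT,\ (z(T)|z(T'))\leq\rho\big\}.$$
Let $\kappa_0$ be the infimum of $\kappa$ over all $K$-wide admissible segments of tracks in the given orbit. Choose such a segment $I$ with $\kappa(I)<\kappa_0+1$. Remove terminal edges for as long as $I$ stays $K$-wide. This does not increase $\kappa$. By Lemma \ref{length}(2), removing one edge changes each $|I|_T$ by at most $5b$. So there is now $T_0\in\cT$ with $|I|_{T_0}\leq K+5b$. Let $z=z(T_0)$.

Suppose that $I$ is not $N$-pinched. Then
\begin{equation}\label{big}
\kappa(I)\geq N,\qquad\text{and}\qquad |I|_T>N\ \text{ whenever }(z(T)|z)\leq m .
\end{equation}
Let $q$ be the element of length $m$ on a geodesic ray from $1$ to $z$. Let $\Phi$ be the chosen lift of $q^{-1}$, and let $I'$ be given by Lemma \ref{transport}.

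\textbf{Step 3: $I'$ is $K$-wide.} Every tree of $\cT$ is $\Phi\ast T$ for some $T\in\cT$. If $(z(T)|z)\geq m$, then $\lambda(\Phi T)\leq1/4$ by (a) and Lemma \ref{scale}(2). Hence $|I'|_{\Phi\ast T}\geq4K-C\geq K$. Otherwise \eqref{big} gives $|I'|_{\Phi\ast T}\geq N/C-C\geq K$.

\textbf{Step 4: $\kappa$ decreases.} By (b) there is $T_1\in\cT$ with $|I|_{T_1}\leq\kappa(I)+1$ and $(z(T_1)|z)\leq2\rho$. By (c) and Lemma \ref{scale}(1), $\lambda(\Phi T_1)\geq4$. Also by (c), the pair $\Phi\ast T_0,\Phi\ast T_1$ is allowed in the definition of $\kappa$. Therefore
$$\kappa(I')\leq\max\Big\{C(K+5b),\ \frac{\kappa(I)+1}{4}\Big\}+C\leq\kappa(I)-1<\kappa_0,$$
where the second inequality uses $\kappa(I)\geq N$. Together with Step 3, this contradicts the definition of $\kappa_0$.
\end{proof}

We will use pinching only through the following lemma.

\begin{lemma}\label{pinch}
Let $[x,y_n]\subset[x,\eta_n]$ be $N$-pinched segments, where $\eta_n\to\omega$ in $B$. If $\omega$ belongs to no cusp, then $[x,y_n]\subset[x,\omega)$ for large $n$.
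\end{lemma}

\begin{proof}
The point $\omega$ is an end. If the conclusion fails along a subsequence, then each initial segment $J$ of $[x,\omega)$ eventually lies in $[x,y_n]$ along that subsequence. The trees witnessing the pinching subconverge to trees $T,T'$ over distinct points. By lower semicontinuity, $|J|_T,|J|_{T'}\leq N$ for all such $J$. So $\omega$ is $T$-bounded and $T'$-bounded, contradicting $(\ast\ast)$.
\end{proof}

\section{Applications}

\subsection{Relatively hyperbolic extensions: the general case}

We now verify the hypotheses of Fact \ref{ger} for the action of $\Gamma$ on $M$. We need the convergence property in a refined form, which involves only one lamination on each side.

\begin{proposition}\label{conv}
Let $\Phi_n\in\Gamma$ have images $q_n\in Q$ with $q_n\to z$ and $q_n^{-1}\to w$, where $z,w\in\partial Q$. After passing to a subsequence, there are $\zeta^-,\zeta^+\in B$ with the following property. If $\xi_n\to\xi$ and $\Phi_n\xi_n\to\eta$ along a further subsequence, then $\xi\sim_w\zeta^-$ or $\eta\sim_z\zeta^+$.

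Consequently the action of $\Gamma$ on $M$ is a convergence action.
\end{proposition}

\begin{proof}
Pass to a subsequence so that the graphs of the $\Phi_n$ have a Hausdorff limit $\Delta\subset B\times B$. We may also assume that $R_n=\Phi_n^{-1}\ast R$ converges to a tree $T$ over $w$, and that $\Phi_n\ast R$ converges to a tree over $z$.

\textit{Claim:} There are no three points $(\xi^i,\eta^i)\in\Delta$ such that the $\xi^i$ are pairwise inequivalent under $\sim_w$ and the $\eta^i$ are pairwise inequivalent under $\sim_z$.

Suppose there are. Choose $\xi^i_n\to\xi^i$ with $\eta^i_n=\Phi_n\xi_n^i\to\eta^i$. For large $n$, the tripod in $R$ spanned by the $\eta_n^i$ has the same center $o$ as the tripod spanned by the $\eta^i$. (One leg may be degenerate.) The tree $R_n$ is $R$ with its action twisted by $\Phi_n$ and its metric divided by $\lambda_n=\lambda(\Phi_n^{-1}R)$. Under this identification, the tripod on the $\eta^i_n$ in $R$ is the tripod on the $\xi^i_n$ in $R_n$.

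Choose $\delta>0$ smaller than all $D_T(\xi^i,\xi^j)$ with $i\ne j$. Take $S$, $h$ and $h_n:S\to R_n$ as in \eqref{approx} with $\epsilon=\delta/100$. By \eqref{liminf}, there are vertices $x^i$ on the $i$-th legs of the tripod on $\xi^1,\xi^2,\xi^3$ in $S$ such that $d(hx^i,hx^j)>\delta$ for $i\neq j$.

For large $n$, the vertex $x^i$ lies on both geodesics $[\xi_n^i,\xi^j_n]_S$ with $j\neq i$. By \eqref{near}, $h_nx^i$ is then within $\epsilon$ of a point $y^i_n$ on the $i$-th leg of the tripod in $R_n$. The three points $y_n^i$ are pairwise more than $\delta-2\epsilon$ apart. So two of them are at distance at least $\delta/3$ from $o$. After passing to a subsequence and relabeling, these are $y_n^1$ and $y_n^2$.

Choose $g\in G$ whose axis in $S$ contains $[x^1,x^2]$. Its axis in $R_n$ passes within $2\epsilon$ of $y^1_n$ and $y^2_n$, so it contains the initial parts of length $\delta/4$ of the first two legs. In other words, the axis of $\Phi_n(g)$ in $R$ follows both $[o,\eta_n^1]$ and $[o,\eta_n^2]$ for a distance $\delta\lambda_n/4$. This distance tends to infinity by \eqref{infty}, so the ends of the axis converge to $\eta^1$ and $\eta^2$. But
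$$\|\Phi_n(g)\|_{\Phi_n\ast R}=\|g\|_R/\lambda(\Phi_nR)\to0.$$
Lemma \ref{lsc}(2) gives $\eta^1\sim_z\eta^2$. This contradiction proves the claim.

View $\Delta$ as the edge set of a bipartite graph with vertex sets $B/{\sim_w}$ and $B/{\sim_z}$. By the claim there are no three disjoint edges. By K\"onig's theorem, two vertices meet all the edges. Both vertex sets are infinite, and no vertex is isolated because $\Delta$ projects onto both factors. So the two vertices lie on different sides. We take them to be the classes of $\zeta^-$ and $\zeta^+$.

It follows that $\Phi_n$ converges to $\pi\zeta^+$ locally uniformly on $M\setminus\{\pi\zeta^-\}$. This handles sequences with unbounded image in $Q$. Any other sequence of distinct elements has a subsequence in one coset of $G$. For these we use the convergence action of $G$ on $B$.
\end{proof}

A nontrivial element of $G_p$ has $\pi(p)$ as both its attracting and its repelling point in $M$. So $\pi(p)$ is a parabolic point, and by Lemma \ref{classes} its stabilizer is $\Gamma_p$. Fix a metric $d_M$ on $M$.

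\begin{proposition}\label{bounded}
For every cusp $p$, the point $\pi(p)$ is bounded parabolic.
\end{proposition}

\begin{proof}
We apply Proposition \ref{descent} and Lemma \ref{pinch} to the convex cocompact group $Q_p$, whose preimage in $\Gamma$ is $G\Gamma_p$. So in this proof ``wide'' and ``pinched'' refer to $Q_p$ and its constants. Note that $p$ is a cusp for $Q_p$, and every cusp for $Q_p$ is a cusp for $Q$.

Let $\Xi$ be the $G$-orbit of $g^{+\infty}$ for a simple element $g$. It is dense in $B$, and its points are not bounded in any arational tree. By lower semicontinuity and compactness, the ray from $R_p$ to any $\xi\in\Xi$ has a wide initial segment. Translation by $G$ preserves wide and pinched segments. So by descent there is $\Phi\in\Gamma_p$ such that the ray from $R_p$ to $\Phi\xi$ has a wide and pinched initial segment.

We claim that some compact set $M_0\subset M\setminus\{\pi(p)\}$ meets the $\Gamma_p$-orbit of every point of $\pi(\Xi)$. Otherwise there are ends $\xi_n$ whose whole $\Gamma_p$-orbits map within $1/n$ of $\pi(p)$, and whose rays from $R_p$ have wide and pinched initial segments $[x_n,y_n]$. After translating by $G_p$ and passing to a subsequence, $\xi_n\to\omega\notin p$. Then $\omega\in[p]\setminus p$, so $\omega$ belongs to no cusp. Hence $x_n$ is eventually the vertex $x$ of $R_p$ nearest to the end $\omega$. By Lemma \ref{pinch}, $[x,y_n]\subset[x,\omega)$ for large $n$. By Lemma \ref{classes}, the ray $[x,\omega)$ lies in a leaf of $L(T)$ for a tree $T$ over a point of $\partial Q_p$. So $|[x,y_n]|_T=0$, which contradicts wideness.

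Since $\Gamma_p$ acts properly discontinuously on $M\setminus\{\pi(p)\}$, the set $\Gamma_pM_0$ is closed there. It is also dense, so it is everything.
\end{proof}

\begin{proposition}\label{pairs}
$\Gamma$ acts cocompactly on the pairs of distinct points of $M$.
\end{proposition}

\begin{proof}
Suppose not. Then there are $\xi_n\not\sim\eta_n$ in $B$ with
\begin{equation}\label{close}
\sup_{\Phi\in\Gamma}d_M(\pi\Phi\xi_n,\pi\Phi\eta_n)\to0 .
\end{equation}
We may replace each pair by a $\Gamma$-translate, and we pass to subsequences freely. By Proposition \ref{bounded} and the finiteness of the set of orbits of cusps, we may assume that neither $\xi_n$ nor $\eta_n$ lies in any class $[p]$.

\textbf{Step 1: Wide and pinched segments.} Fix $n$. By $(\ast\ast)$, the trees $T\in\cT$ with $D_T(\xi_n,\eta_n)<\infty$, if there are any, lie over one point $z$. By Lemma \ref{lsc}(1), $D_T(\xi_n,\eta_n)$ has a positive lower bound on $\cT$. Take $q$ far along a geodesic ray to $z$, and translate the pair by a lift of $q^{-1}$. By Lemma \ref{scale}(2) we then have $D_T(\xi_n,\eta_n)>K$ for all $T\in\cT$. By lower semicontinuity and compactness, the line $[\xi_n,\eta_n]$ has a $K$-wide segment.

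By Proposition \ref{descent}, we may therefore assume that $[\xi_n,\eta_n]$ contains a $K$-wide, $N$-pinched segment $I_n=[x,y_n]$, oriented toward $\eta_n$. Translating by $G$, we may assume that its first edge does not depend on $n$. Let $(\xi_n,\eta_n)\to(\alpha,\omega)$. Then $\alpha\neq\omega$, and $\alpha\sim\omega$ by \eqref{close}. We may assume that one of the following holds.
\begin{enumerate}
\item[(i)] Every $I_n$ lies in $[\alpha,\omega]$. Then wideness shows that $\alpha\not\sim_z\omega$ for every $z\in\partial Q$.
\item[(ii)] No $I_n$ lies in $[\alpha,\omega]$. Then $\omega$ belongs to a cusp, by Lemma \ref{pinch}.
\end{enumerate}
In both cases Lemma \ref{classes} shows that $\alpha,\omega\in[p]$ for some cusp $p$.

\textbf{Step 2: A single lamination.} We show that there is $u\in\partial Q$ such that
\begin{equation}\label{one}
\text{for any } g_n\in G_p,\text{ every accumulation point }(\alpha',\omega')\text{ of }(g_n\xi_n,g_n\eta_n)\text{ has }\alpha'\sim_u\omega'.
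\end{equation}
By Proposition \ref{bounded} and \eqref{close}, we can write $(\xi_n,\eta_n)=(\Psi_n\xi_n^*,\Psi_n\eta_n^*)$, where $\Psi_n\in\Gamma_p$ and $\xi^*_n,\eta^*_n$ converge to points outside $[p]$. Since $\alpha\in[p]$, we may take the $\Psi_n$ to be distinct.

Suppose that infinitely many $\Psi_n$ lie in one coset $G_p\Psi$. A subsequence of these has attracting and repelling points in $B$, and both lie in $p$. Then $\alpha$ and $\omega$ both equal the attracting point, which is impossible. So we may assume that the images of $\Psi_n$ in $Q$ converge to some $u\in\partial Q$, and that their inverses converge as well.

Given $g_n\in G_p$, apply Proposition \ref{conv} to the relevant subsequence of $g_n\Psi_n\in\Gamma_p$. Its repelling point in $M$ is $\pi(p)$, so $\zeta^-\in[p]$. Hence $\alpha'\sim_u\zeta^+\sim_u\omega'$. This proves \eqref{one}.

Taking $g_n=1$ gives $\alpha\sim_u\omega$. So we are in case (ii), and $\omega\in p$.

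\textbf{Step 3: The contradiction.} Let $x_n$ be the vertex of $R_p$ nearest to $\eta_n$. Since $\eta_n\to\omega\in p$, for large $n$ the segment $[x,x_n]$ is an initial segment of both $[x,\eta_n]$ and $[x,\omega]$. By (ii), $I_n$ is the concatenation of $[x,x_n]$ and $[x_n,y_n]$.

Choose $g_n\in G_p$ with $g_n\eta_n\to\omega'\notin p$. Since $\eta_n\to\omega\in p$, we may take the $g_n$ to be distinct, and their repelling point in $B$ must be $\omega$. As $\alpha\neq\omega$, the points $g_n\xi_n$ converge to the attracting point $\alpha'\in p$. By \eqref{one}, $\alpha'\sim_u\omega'$. So $\omega'\in[p]\setminus p$, and $\omega'$ belongs to no cusp. Hence $g_nx_n$ is eventually the vertex $x'$ of $R_p$ nearest to the end $\omega'$. A subsegment of a pinched segment is pinched, so Lemma \ref{pinch} gives
$$g_n[x_n,y_n]\subset[x',\omega')\subset[\alpha',\omega']\qquad\text{for large }n.$$

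Let $T\in\cT$ lie over $u$. We have shown that each of the two parts of $I_n$ lies in a leaf of $L(T)$. By Lemma \ref{length}(2), $d(f_Tx,f_Ty_n)\leq4b$, and so $|I_n|_T\leq6b<K$. This contradicts wideness.
\end{proof}

\begin{lemma}\label{only}
Every parabolic point of $M$ is $\pi(p)$ for some cusp $p$.
\end{lemma}

\begin{proof}
Let $\mu$ be a parabolic point. Its stabilizer either meets $G$ nontrivially or embeds in the hyperbolic group $Q$. So it contains a parabolic element $\Phi$ which lies in $G$ or has image $\phi\in Q$ of infinite order.

Suppose $\Phi=g\in G$. If $g$ is peripheral, it fixes a cusp $p$, and $\mu=\pi(p)$. Otherwise $g^{-\infty}\sim g^{+\infty}$. Then $g^{+\infty}$ is an endpoint of a leaf of some $L(T)$ with $T\in\cT$. So $g$ is elliptic in $T$, and $\{g^{\pm\infty}\}$ is a cusp mapping to $\mu$.

Now suppose $\phi$ has infinite order, with attracting and repelling points $z^\pm\in\partial Q$. By Lemma \ref{scale}(2), after replacing $\Phi$ by a power we have $\lambda(\Phi^{-1}T)\leq\lambda(T)/2$ for every $T$ over $z^+$. Fix $T^+\in\cT$ over $z^+$ and an endpoint $\xi$ of a leaf of $L(T^+)$. Then $\Phi\xi$ is also such an endpoint. By \eqref{near} applied to $f_T$, the numbers $D_T(\xi,\Phi\xi)$ are bounded by some constant $C$ as $T\in\cT$ ranges over the trees over $z^+$. Therefore
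$$D_{T^+}(\Phi^n\xi,\Phi^{n+1}\xi)=D_{\Phi^{-n}T^+}(\xi,\Phi\xi)\leq2^{-n}C .$$
So $\theta_{T^+}\Phi^n\xi$ is a Cauchy sequence, and any accumulation point $\xi^+$ of $\Phi^n\xi$ is $T^+$-bounded. Since $\Phi$ is parabolic, $\pi\xi^+=\mu$. In the same way we find $\xi^-\in\pi^{-1}(\mu)$ which is bounded in a tree $T^-$ over $z^-$.

Suppose that $\pi^{-1}(\mu)$ is not of the form $[p]$. By Lemma \ref{classes} it is a single point, or a $\sim_u$-class for a unique $u$. In the second case $\phi$ fixes $u$, so $u\in\{z^+,z^-\}$. In either case one of $\xi^\pm$ is bounded in both $T^+$ and $T^-$. By $(\ast\ast)$ it belongs to a cusp, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
If $Q$ is finite, then $s=0$ and $G$ has finite index in $\Gamma$. The theorem then follows from the action on $B$. Let $Q$ be infinite. Item (1) is Proposition \ref{finite}. Lemma \ref{classes} and Propositions \ref{conv} and \ref{pairs} verify the hypotheses of Fact \ref{ger} for the action of $\Gamma$ on $M$. By Lemma \ref{only} the parabolic points are exactly the points $\pi(p)$, and their stabilizers are the groups $N_\Gamma(G_p)$. This gives (2) and (3).
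\end{proof}

\subsection{Relatively hyperbolic extensions: free subgroups}

\begin{proof}[Proof of Theorem B]
Let $z_i^\pm\in\partial\FF$ be the fixed points of the loxodromic element $\phi_i$. We use the usual ping-pong argument in a hyperbolic space. For large exponents it shows that $Q$ is free on the $\phi_i^{m_i}$ and quasi-isometrically embeds in $\FF$. It also shows that the points of $\partial Q$ whose reduced word begins with $\phi_i^{\pm m_i}$ converge uniformly to $z_i^\pm$ as all the exponents tend to infinity. Theorem A therefore applies, and its peripheral subgroups are semidirect products because $Q$ is free. It remains to identify the classes $c$ with $Z_c\neq\emptyset$ and their stabilizers.

A class $c$ is preserved by $\phi_i$ if and only if it is elliptic in the trees over $z_i^+$, and likewise for $z_i^-$. One direction is Proposition \ref{finite} for $\langle\phi_i\rangle$. The other is the uniqueness of the elliptic class in Fact \ref{surface}. In particular each $\phi_i$ preserves at most one class, so $s\leq l$.

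\textit{Claim:} For large exponents, if a geodesic in the Cayley tree of $Q$ joins two points of $Z_c$ and contains the edge from $1$ to $\phi_i^{\pm m_i}$, then $\phi_i$ preserves $c$.

Otherwise take counterexamples $c_n$ with all exponents tending to infinity. Pass to a subsequence on which the indices and signs of the two edges at $1$ are constant. The endpoints of the geodesics converge to two distinct points of $\partial \FF$, one of which is $z_i^\pm$. By $(\ast)$ and Lemma \ref{rigid}(2), along a further subsequence $c_n$ is elliptic in a tree over $z_i^\pm$. So $\phi_i$ preserves $c_n$, which proves the claim.

Every orbit of classes with $Z_c\neq\emptyset$ contains a class $c$ whose tree $\mathcal H_c$ passes through $1$. Let $H\leq Q_c$ be generated by those $\phi_i^{m_i}$ for which $\phi_i$ preserves $c$. By the claim, all neighbors of $1$ in $\mathcal H_c$ lie in $H$. In particular $c$ is one of the classes $[\langle\sigma_j\rangle]$. Since $\mathcal H_c$ is connected and $H$-invariant, all its vertices lie in $H$. But they include $Q_c$, so $Q_c=H$. Finally, distinct classes $[\langle\sigma_j\rangle]$ lie in distinct $Q$-orbits, because their stabilizers are generated by disjoint nonempty subsets of a basis of $Q$.
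\end{proof}

\begin{remark}\label{indep}
Let $G=\F$, and let $\phi,\psi$ be fully irreducible and independent relative to $\cF$ in the sense of \cite{Gh18}. Then their fixed point sets in $\partial\FF$ are disjoint. Otherwise, after taking inverses if necessary, they have the same attracting point $z$. Let $w$ be the repelling point of $\psi$.

A simple element is not carried by the nonattracting subgroup system of $\phi$ or of $\psi$. So it is weakly attracted to $\Lambda_\phi^+$ under $\phi$ and to $\Lambda^-_\psi$ under $\psi^{-1}$. By Lemma \ref{lsc}(2), the generic leaves of $\Lambda^+_\phi$ and $\Lambda^-_\psi$ are simple leaves for $\sim_z$ and $\sim_w$ respectively. Independence says that $\Lambda_\phi^+$ is weakly attracted to $\Lambda_\psi^-$ under $\psi^{-1}$. Since $\sim_z$ is closed and $\psi$-invariant, a generic leaf of $\Lambda^-_\psi$ is also a leaf for $\sim_z$. This contradicts Fact \ref{dual}(2).
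\end{remark}

For example, take $\cF=\emptyset$ and let $Q$ be generated by large powers of independent fully irreducible $\phi,\psi\in\Out(\F)$. If exactly one of them is geometric, then $\Gamma$ is hyperbolic relative to one subgroup $\mathbb Z\rtimes\mathbb Z$. If both are geometric with different boundary classes, then $\Gamma$ is hyperbolic relative to two such subgroups. This settles the question at the end of \cite{Gh18}.

We have not addressed the converse of Theorem A. Suppose that $Q$ is finitely generated, that its elements of infinite order are fully irreducible relative to $\cF$, and that conclusions (1) and (2) hold. Must $Q$ be convex cocompact relative to $\cF$?

\end{document}
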